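\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\hq}{/\!\!/}
\newcommand{\ddc}{dd^c}
\DeclareMathOperator{\id}{id}

\title{Hamiltonian extensions and quotients of unipotent actions\\
via K\"ahler potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greb and Miebach characterised meromorphic actions of unipotent groups on compact
K\"ahler manifolds by the existence of Hamiltonian extensions, and constructed
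compactifiable K\"ahler quotients for them. We give direct proofs of both theorems.
Meromorphy follows from a logarithmic bound for the Kempf--Ness function, the extension
is a space of limits of orbit maps, and the unstable locus is the image of an explicit
analytic set. The construction of the extension also closes a gap in the original proof.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Moment maps reduce the quotient theory of a complex reductive group $G=K^\C$ acting on a
K\"ahler manifold to the geometry of the compact group $K$, see \cite{GS82}, \cite{HL},
\cite{HHL}, \cite{Sj95}, and the survey \cite{HH}. A unipotent group $N$ has no compact
form. For projective $N$-varieties $X$, Doran and Kirwan \cite{DK} get round this by
embedding $N$ into a reductive group $G$ and working with the twisted product
$G\times_NX$. Greb and Miebach \cite{GM} carried this idea over to compact K\"ahler
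manifolds. Their two main theorems answer the following questions.
\begin{enumerate}
\item[(a)] For which $N$-actions is $G\times_NX$ accessible to K\"ahler geometry?
\item[(b)] What kind of quotient of $X$ does the moment map of $G\times_NX$ produce?
\end{enumerate}
The purpose of this note is to derive both answers from classical tools.

\subsection*{Main results}

Let $G=K^\C$ be simply-connected and semisimple, let $N\subset G$ be a unipotent
algebraic subgroup, and let $N$ act holomorphically on a compact K\"ahler manifold
$(X,\omega_X)$. A \emph{Hamiltonian $G$-extension} is an $N$-equivariant embedding
$\iota$ of $X$ into a compact Hamiltonian $G$-manifold $(Z,\omega_Z)$ with
$\iota^*[\omega_Z]=[\omega_X]$. The answer to (a) is \cite[Theorem~3.7]{GM}.

\paragraph{Theorem (Theorem~\ref{thm:A}).}
{\em These three conditions are equivalent: {\rm(1)} $X$ has a Hamiltonian $G$-extension;
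{\rm(2)} $N$ acts meromorphically on $X$; {\rm(3)} $G\times_NX$ carries a K\"ahler
metric. If they hold, some $G$-equivariant compactification of $G\times_NX$ is a
Hamiltonian $G$-extension.}

\bigskip

In \cite{GM}, the implication $(3)\Rightarrow(2)$ goes through the Albanese torus, the
Jacobson--Morozov theorem, the K\"ahler property of cycle spaces, Fujiki's structure
theory \cite{Fuj}, and the results of \cite{GMO} on orbits in K\"ahler $G$-manifolds. We
need none of these. Convexity bounds the Kempf--Ness function from below, and its
cocycle identity turns this into a bound from above. The graph of the action therefore
has finite volume, and Bishop's theorem applies. Volume bounds for graphs already
underlie the work of Fujiki and Lieberman \cite{Fuj}, \cite{Lie}.

For $(2)\Rightarrow(1)$, the argument of \cite{GM} passes through a maximal unipotent
subgroup and a Borel subgroup $B$, and then uses Blanchard's criterion \cite{Bl} for a
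bundle over $G/B$. It has a gap: in general $B$ does not act holomorphically on the
proposed fibre, see Example~\ref{ex:gap}. We know of no other proof. We replace these
steps by a single construction, Theorem~\ref{thm:completion}, which is the longest part
of this note. It is a K\"ahler counterpart of Weil's regularisation \cite{Weil} and
Sumihiro's equivariant completion \cite{Sum}, and it is modelled on the contraction of
stable maps to quasi-maps of projective space, cf.~\cite{Giv}. For actions that are
already holomorphic on a compact manifold, equivariant K\"ahler models were constructed
by Jia and Meng \cite{JM}.

An extension, together with an embedding of $G/N$ into a Hermitian representation,
determines a set $X^{ss}\subset X$ of semistable points. The answer to (b) is the second
main theorem of \cite{GM}.

\paragraph{Theorem (Theorem~\ref{thm:B}).}
{\em The set $X^{ss}$ is Zariski-open in $X$ and is a principal $N$-bundle
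$\pi\colon X^{ss}\to Q$ over a complex manifold. If it is non-empty, $Q$ is Zariski-open
in a natural compact K\"ahler space $\ol Q$, and $\pi$ extends meromorphically to
$X\dashrightarrow\ol Q$. The K\"ahler structure is smooth on $Q$, and its pull-back to
$X^{ss}$ is cohomologous to $\omega_X$.}

\bigskip

The space $\ol Q$ is that of \cite{GM}, and as there we use the quotient theory of
reductive groups and push a graph down to the quotient. We do not need the meromorphic
quotient of $X$, Noetherian induction, or the gradient flow of the moment map. No result
of \cite{GM} enters any of our proofs.

\subsection*{Organisation of the paper}

Section~\ref{sec:mero} collects the classical facts on meromorphic maps that we use.
Section~\ref{sec:ham} treats Hamiltonian $G$-manifolds and contains the volume estimate.
The two theorems are proved in Sections~\ref{sec:ext} and~\ref{sec:quot}.

\subsection*{Global conventions}

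Complex spaces are reduced, and ambient manifolds are connected. A subset is
\emph{Zariski-open} if its complement is analytic, and a property holds at
\emph{general} points if it holds on a dense Zariski-open set. We put
$d^c\varphi=-d\varphi\circ J$. Forms on a factor of a product are identified with their
pull-backs.

\section{Meromorphic maps and actions}\label{sec:mero}

A connected linear algebraic group $G$ has a smooth projective compactification $P$ to
which the action by right translations $R_g(p)=pg$ extends. As $G$ is rational,
$b_1(P)=0$. A holomorphic action of $G$ on a compact manifold $X$ is \emph{meromorphic}
if it extends to a meromorphic map $P\times X\dashrightarrow X$. Any other projective
compactification of $G$ gives the same notion.

Besides the theorems of Riemann, Remmert and Zariski, we use the following results.
\begin{description}
\item[Extension \cite{Bis}.] Let $A$ be an analytic subset of a compact Hermitian
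manifold $W$. A pure-dimensional analytic subset of $W\setminus A$ of finite volume has
analytic closure in $W$.
\item[Flattening \cite{Hir}.] Let $\Gamma\to M$ be a holomorphic surjection of
irreducible compact complex spaces. There is a modification $S\to M$, with $S$ smooth,
such that all fibres of the strict transform $\Gamma_S\to S$ have dimension
$\dim\Gamma-\dim M$.
\item[Resolution \cite{BM}, \cite{Wlo}.] An irreducible compact complex space $Z'$ has a
resolution $r\colon Z\to Z'$ to which all holomorphic Lie group actions lift, and which
is a finite composition of blow-ups with centres over the singular locus. In particular,
some line bundle on $Z$ is trivial over $Z'_{\rm reg}$ and has a positively curved
metric over a neighbourhood of each point of $Z'$.
\item[Quotients \cite{Car}.] Let $q\colon S\to Z'$ be the quotient of a compact complex
space by a closed equivalence relation. Call a continuous function on an open subset of
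$Z'$ holomorphic if its pull-back is. If every point of $Z'$ has a neighbourhood whose
holomorphic functions separate its points, then $Z'$ is a complex space.
\item[The $\partial\ol\partial$-lemma \cite{DGMS}.] On a compact manifold bimeromorphic
to a compact K\"ahler manifold, every closed real $(1,1)$-current is the sum of a smooth
form and a $\ddc$-exact current, and every exact real $(1,1)$-form is $\ddc$-exact.
\end{description}

The next lemma is well known.

\begin{lem}\label{lem:poles}
Let $W$ be a compact manifold bimeromorphic to a compact K\"ahler manifold, and let
$f\colon W\dashrightarrow(M,\omega)$ be a meromorphic map to a compact K\"ahler manifold,
with indeterminacy set $F$. Then $f^*\omega=\Xi+\ddc U$ on $W\setminus F$, where $\Xi$ is
a smooth closed real $(1,1)$-form on $W$, and $U\colon W\to[-\infty,\infty)$ is
continuous, smooth off $F$, and equal to $-\infty$ on $F$.
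\end{lem}

\begin{proof}
Let $\nu\colon W'\to W$ be a smooth modification, biholomorphic over $W\setminus F$, such
that $f'=f\circ\nu$ is holomorphic. Write the closed positive current
$f^*\omega:=\nu_*f'^*\omega$ as $\Xi+\ddc U$. Then $U$ is quasi-plurisubharmonic and
smooth off $F$. By the support theorem \cite[III.2]{Dem},
\[
\nu^*\Xi+\ddc(U\circ\nu)=f'^*\omega+[D]
\]
for an effective real divisor $D$. Locally, $U\circ\nu$ is thus the sum of a smooth
function and of terms $c_j\log|\sigma_j|$, where $c_j>0$ and the $\sigma_j$ define the
components of $D$. Hence $U\circ\nu$ is continuous, and so is $U$, because $\nu$ is
proper. Suppose $U(w)>-\infty$. Then $D$ misses the connected fibre $\nu^{-1}(w)$, and
the displayed equation shows that $f'^*\omega$ restricts to zero on this fibre. So $f'$
is constant on it, which means $w\notin F$.
\end{proof}

\section{Hamiltonian $G$-spaces}\label{sec:ham}

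In this section $G=K^\C$ is simply-connected and semisimple.

\subsection{Moment maps and the Kempf--Ness function}

Let $G$ act holomorphically on a K\"ahler manifold $(Y,\omega)$, and let $\xi_Y$ be the
vector field with flow $\exp(t\xi)$. We call $Y$ \emph{Hamiltonian} if $\omega$ is
$K$-invariant and there is a $K$-equivariant \emph{moment map}
$\mu\colon Y\to\lie k^*$, that is, $d\mu^\xi=\iota_{\xi_Y}\omega$ for all
$\xi\in\lie k$. Averaging over $K$ makes any K\"ahler form invariant without changing
its class. A moment map then exists and is unique, because $K$ is semisimple
\cite[\S24]{GS84}. For $\eta\in\lie k$ we have
\begin{equation}\label{eq:mono}
\tfrac{d}{dt}\,\mu^\eta(\exp(it\eta)y)=|\eta_Y|^2(\exp(it\eta)y)\geq0.
\end{equation}

We recall the Kempf--Ness function, cf.~\cite{Mun}. Let $a\colon G\times Y\to Y$ be the
action map.

\begin{lem}\label{lem:KN}
There is a smooth function $\Phi$ on $G\times Y$ such that
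\begin{enumerate}
\item[\rm(1)] $\Phi(gh,y)=\Phi(g,hy)+\Phi(h,y)$,
\item[\rm(2)] $\Phi(k\exp(i\eta),y)\geq\mu^\eta(y)$ for $k\in K$ and $\eta\in\lie k$,
\item[\rm(3)] $a^*\omega=\omega+\ddc\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard elements of $\lie g$ as right-invariant vector fields on $G$. For fixed $y$,
define a $1$-form on $G$ by $\alpha_g(\xi+i\eta)=\mu^\eta(gy)$, where
$\xi,\eta\in\lie k$. It is closed: $d\alpha(\xi,\eta)=0$ trivially,
$d\alpha(\xi,i\eta)=\xi_Y\mu^\eta+\mu^{[\xi,\eta]}=0$ by equivariance, and
$d\alpha(i\xi,i\eta)=\omega(\eta_Y,J\xi_Y)-\omega(\xi_Y,J\eta_Y)=0$. Let $\Phi(\cdot,y)$
be the primitive of $\alpha$ that vanishes at $e$. The two sides of (1) have the same
differential in $g$ and agree at $g=e$. The left side of (2) equals
$\int_0^1\mu^\eta(\exp(it\eta)y)\,dt$, so (2) follows from \eqref{eq:mono}.

For $\xi\in\lie k$, Cartan's formula and $\xi\Phi=0$ give
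$\iota_\xi\ddc\Phi=d((i\xi)\Phi)=d(\mu^\xi\circ a)=\iota_\xi a^*\omega$. The closed
$(1,1)$-form $a^*\omega-\ddc\Phi$ is therefore annihilated by $\lie k$, hence by
$\lie g$. So it is the pull-back of its restriction to $\{e\}\times Y$, which is
$\omega$.
\end{proof}

\subsection{A criterion for meromorphy}

\begin{prop}\label{prop:mero}
Let $Y$ be a Hamiltonian $G$-manifold, $H\subset G$ a connected algebraic subgroup, and
$X\subset Y$ a compact $H$-stable complex submanifold. Then $H$ acts meromorphically
on $X$.
\end{prop}

\begin{proof}
Embed $G$ into $\mathrm{SL}(m,\C)\subset\C^{m^2}\subset\PP_{m^2}$ with
$K\subset\mathrm{SU}(m)$, and put $\ell(g)=\log(1+\|g\|^2)$. If $h=k\exp(i\eta)$, then
$|\eta|$ is bounded by a constant times $\ell(h)$, and $h^{-1}=k^{-1}\exp(i\eta')$ with
$|\eta'|=|\eta|$. Since $\mu$ is bounded on $X$, parts (1) and (2) of
Lemma~\ref{lem:KN} yield a constant $C>0$ with
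\[
\Phi(h,x)=-\Phi(h^{-1},hx)\leq|\mu(hx)|\,|\eta|\leq C\ell(h)
\qquad(h\in H,\ x\in X).
\]
Hence $u:=\Phi-(C+1)\ell$ tends to $-\infty$ at infinity in $H\times X$.

The graph of the action is a closed submanifold of $\C^{m^2}\times X\times X$. By
Lemma~\ref{lem:KN}(3), the K\"ahler form $\ddc\ell\oplus\omega\oplus\omega$ of
$\PP_{m^2}\times X\times X$ induces on it the form $\gamma+\ddc u$, where
$\gamma=(C+2)\ddc\ell+2\omega$. We apply the usual truncation. Take a smooth convex
function $\tau$ with $\tau(t)=0$ for $t\leq-1$ and $\tau(t)=t$ for $t\geq1$, and set
$u_j=\tau(u+j)$. Then $u_j$ has compact support, and $\gamma+\ddc u_j\geq0$ because
$0\leq\tau'\leq1$. With $n=\dim(H\times X)$, Stokes' theorem gives
\[
\int_{\{u>1-j\}}(\gamma+\ddc u)^n\leq\int_{H\times X}(\gamma+\ddc u_j)^n
=\int_{H\times X}\gamma^n .
\]
The last integral is finite as $H$ is algebraic. Letting $j\to\infty$, we see that the
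graph has finite volume. By Bishop's theorem its closure is analytic.
\end{proof}

\subsection{Analytic Hilbert quotients}

The following is needed only in Section~\ref{sec:quot}.

\begin{thm}[\cite{HL}, \cite{HHL}, \cite{Sj95}, \cite{HH}]\label{thm:red}
Let $W$ be a $G$-stable analytic subset of a Hamiltonian $G$-manifold. The set $W^{ss}$
of points of $W$ whose orbit closure meets $\mu^{-1}(0)$ is open in $W$ and has an
analytic Hilbert quotient $\Pi\colon W^{ss}\to W^{ss}\hq G$ with these properties.
\begin{enumerate}
\item[\rm(1)] Each fibre contains a unique closed orbit, which lies in the closure of
every orbit of that fibre. The map $(W\cap\mu^{-1}(0))/K\to W^{ss}\hq G$ is a
homeomorphism, and the closed orbits are those meeting $\mu^{-1}(0)$.
\item[\rm(2)] For any complex space $T$ with trivial action, $\id\times\Pi$ maps
$G$-stable analytic subsets of $T\times W^{ss}$ onto analytic sets.
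\item[\rm(3)] The quotient has a K\"ahler structure $\omega_{\rm red}$. Over an open set
above which $W$ is smooth and $G$ acts freely, $\omega_{\rm red}$ is a smooth form, and
$\Pi^*\omega_{\rm red}$ and $\omega$ have the same restriction to $W\cap\mu^{-1}(0)$.
\end{enumerate}
\end{thm}

\section{Hamiltonian $G$-extensions}\label{sec:ext}

\begin{thm}\label{thm:A}
Let $G$ be a simply-connected complex semisimple group, and let a unipotent subgroup
$N\subset G$ act holomorphically on a compact K\"ahler manifold $(X,\omega_X)$. These
conditions are equivalent.
\begin{enumerate}
\item[\rm(1)] $X$ has a Hamiltonian $G$-extension.
\item[\rm(2)] $N$ acts meromorphically on $X$.
\item[\rm(3)] $G\times_NX$ carries a K\"ahler metric.
\end{enumerate}
If they hold, some $G$-equivariant compactification of $G\times_NX$ is a Hamiltonian
$G$-extension.
\end{thm}

We write $[g,x]$ for the points of $Y:=G\times_NX$ and identify $X$ with the fibre
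$\{[e,x]\}$.

\subsection{Necessary conditions}

\begin{proof}[Proof of ``$(1)\Rightarrow(3)\Rightarrow(2)$'']
Given an extension $\iota\colon X\to Z$, the map $[g,x]\mapsto(gN,g\iota(x))$ embeds $Y$
into $G/N\times Z$. This product is K\"ahler, since $G/N$ is quasi-projective. If $Y$ is
K\"ahler, averaging makes it Hamiltonian, and Proposition~\ref{prop:mero} applies to
$X\subset Y$ with $H=N$.
\end{proof}

\subsection{Existence of an extension}

We deduce the rest of Theorem~\ref{thm:A} from a statement in which unipotent groups
play no role.

\begin{thm}\label{thm:completion}
Let a connected linear algebraic group $G$ act holomorphically on a complex manifold
$Y$, and let $Y^\circ\subset Y$ be a dense Zariski-open set with $GY^\circ=Y$. Suppose
that $Y^\circ$ is also dense and Zariski-open in a compact K\"ahler manifold
$(M,\omega)$, and that $(g,y)\mapsto gy$, defined where $y,gy\in Y^\circ$, extends to a
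meromorphic map $f\colon P\times M\dashrightarrow M$. Then $Y$ embeds equivariantly as a
dense Zariski-open subset into a compact K\"ahler $G$-manifold $(Z,\omega_Z)$ with
$[\omega_Z|_{Y^\circ}]=[\omega|_{Y^\circ}]$.
\end{thm}

\begin{proof}[Proof of ``$(2)\Rightarrow(1)$'' and of the last assertion of
Theorem~\ref{thm:A}]
Let $A\subset G/N$ be an affine open neighbourhood of $eN$, with smooth projective
compactification $\ol A$. As $N$ is unipotent, $G\to G/N$ has an algebraic section $t$
over $A$, and we may assume $t(eN)=e$. The map $(b,x)\mapsto[t(b),x]$ identifies
$A\times X$ with a Zariski-open set $Y^\circ\subset Y$, and $GY^\circ=Y$. In these
coordinates the action reads
\[
g\cdot(b,x)=(gb,\,c(g,b)\,x),\qquad c(g,b)=t(gb)^{-1}g\,t(b)\in N.
\]
Since $c$ is rational and $N$ acts meromorphically, this map is meromorphic on
$P\times M$, where $M=\ol A\times X$. Apply Theorem~\ref{thm:completion} with
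$\omega=\omega_{\ol A}\oplus\omega_X$ for any K\"ahler form $\omega_{\ol A}$. The class
$[\omega_Z]$ restricts to $[\omega_X]$ on $X=\{eN\}\times X$, and averaging over $K$
makes $Z$ Hamiltonian.
\end{proof}

\subsection{Construction of the compactification}

We now prove Theorem~\ref{thm:completion}. To a general point $y$ we attach the orbit map
$f_y=f(\cdot,y)\colon P\dashrightarrow M$ and the current $f_y^*\omega$ on $P$. The
compactification will be a resolution of the space of limits of these pairs, on which $G$
acts by right translation. If $M$ is a projective space, $f_y$ is a tuple of sections of
a line bundle, and the limit current records the common zeros which such tuples acquire.

\subsubsection{Normalised potentials}

A \emph{model} is a compact manifold $S$ with a bimeromorphic map to $M$. We identify its
general points with points of $Y^\circ$. We write $f$ also for the induced map
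$P\times S\dashrightarrow M$, and $F$ for its indeterminacy set. A subscript $s$ denotes
restriction to $P\times\{s\}$. The model is \emph{admissible} if $F_s\neq P$ for all
$s\in S$.

There is an admissible model for which $\sigma\colon S\to M$ is holomorphic. Indeed,
flatten the graph of $f\colon P\times M\dashrightarrow M$ over the factor $M$ of the
source. The new graph has fibres of dimension $\dim P$ over $S$, and fibres of positive
dimension over the points of $F$. This excludes $F_s=P$.

Fix a smooth volume form $dp$ on $P$ and a smooth function $\kappa$ on $[-\infty,\infty)$
with $\kappa=0$ on $[-\infty,0]$ and $\kappa''>0$ on $(0,\infty)$.

\begin{lem}\label{lem:U}
There is a smooth closed real $(1,1)$-form $\theta_P$ on $P$ with the following property.
For every admissible model $S$ there are a smooth closed real $(1,1)$-form $\theta$ on $S$
and a continuous function $U\colon P\times S\to[-\infty,\infty)$, smooth off $F$ and
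equal to $-\infty$ on $F$, such that
\begin{align}
f^*\omega&=\theta_P+\theta+\ddc U&&\text{on }(P\times S)\setminus F,\label{eq:pot}\\
\textstyle\int_P\kappa(U(p,s))\,dp&=1&&\text{for all }s\in S.\label{eq:norm}
\end{align}
The currents $\Theta_s:=\theta_P+\ddc U_s$ are positive, and $\Theta_s$ determines $U_s$.
For general $y$ we have $\Theta_y=f_y^*\omega$, so $U_y$ does not depend on the model.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:poles} to $P\times S$. Since $b_1(P)=0$, the K\"unneth formula and
the $\partial\ol\partial$-lemma allow us to take $\Xi=\theta_P+\theta$. This gives
\eqref{eq:pot}, and admissibility shows that each $U_s$ is $\theta_P$-plurisubharmonic.
For general $y$ the set $F_y$ has codimension at least two. The closed positive currents
$\Theta_y$ and $f_y^*\omega$ agree off $F_y$, hence everywhere. In particular
$[\theta_P]$ is independent of $S$, and we may use the same form $\theta_P$ for all
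models.

The function $(s,\lambda)\mapsto\int_P\kappa(U(p,s)-\lambda)\,dp$ is smooth, because the
integrand vanishes near $F$. For fixed $s$ it decreases from $\infty$ to $0$, with
negative derivative wherever it is positive. So it takes the value $1$ at a unique
$\lambda=\psi(s)$, and $\psi$ is smooth. Replacing $(U,\theta)$ by
$(U-\psi,\theta+\ddc\psi)$ gives \eqref{eq:norm}. Finally, $\Theta_s$ determines $U_s$
up to a constant, and \eqref{eq:norm} fixes the constant.
\end{proof}

\subsubsection{The space of limits}

Fix an admissible model with $\sigma\colon S\to M$ holomorphic. Put
\[
s\sim s'\quad:\Longleftrightarrow\quad U_s=U_{s'}\ \text{ and }\ f_s=f_{s'} .
\]
This relation is closed by continuity of $U$ and of $f$ off $F=\{U=-\infty\}$. Hence
$Z':=S/\!\sim$ is a compact Hausdorff space. The function $U$ descends continuously to
$P\times Z'$, and $f$ descends continuously to $\{U>-\infty\}\subset P\times Z'$.

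A \emph{box} is an open set $O\times W\subset(P\times S)\setminus F$, with $O$ a
coordinate ball, that $f$ maps into a coordinate ball of $M$. On the latter write
$\omega=\ddc\rho$, and put $h=U-\rho\circ f$. The \emph{distinguished functions} of the
box are the following functions on $W$, for all $p\in O$: the coordinates of
$f(p,\cdot)$, and the derivatives $\frac{\partial h}{\partial p_j}(p,\cdot)$.

\begin{lem}\label{lem:box}
The distinguished functions are holomorphic. Two points $s,s'\in W$ are equivalent if and
only if all distinguished functions agree on them.
\end{lem}

\begin{proof}
By \eqref{eq:pot}, $\ddc h=-\theta_P-\theta$ has no mixed terms, so
$\partial h/\partial p_j$ is holomorphic in $s$. Equivalent points clearly give equal
values. Conversely, assume that the values agree. By the identity theorem,
$f_s=f_{s'}$ on the connected set $P\setminus(F_s\cup F_{s'})$. There $U_s-U_{s'}$ is
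pluriharmonic by \eqref{eq:pot}. It is constant on $O$, hence constant throughout. By
continuity and \eqref{eq:norm}, $U_s=U_{s'}$.
\end{proof}

\begin{lem}\label{lem:space}
$Z'$ is an irreducible compact complex space that contains $Y^\circ$ as a dense
Zariski-open subset, and $S\to Z'$ is a modification.
\end{lem}

\begin{proof}
Given $z\in Z'$, choose $p$ with $U(p,z)>-\infty$. By continuity there is a box
$O\times W$ in which $W$ is the preimage of a neighbourhood of $z$. By
Lemma~\ref{lem:box}, its distinguished functions descend to this neighbourhood and
separate its points. Cartan's theorem shows that $Z'$ is a complex space.

Let $y\in Y^\circ$. Near $\{e\}\times\sigma^{-1}(y)$ we have $f(p,s)=p\,\sigma(s)$, so
this set lies in a box. Holomorphic functions are constant on the compact connected set
$\sigma^{-1}(y)$, which therefore lies in one equivalence class. Conversely, let
$s'\sim s\in\sigma^{-1}(y)$. Then $(e,s')\notin F$ and $f(e,s')=y$. But
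$f(e,\cdot)=\sigma$ wherever $f$ is holomorphic, by density, so $\sigma(s')=y$. Thus
$\sigma^{-1}(Y^\circ)$ is saturated, and its classes are the fibres of $\sigma$. Since
$\sigma_*\mathcal O_S=\mathcal O_M$, its image in $Z'$ is a copy of $Y^\circ$. The
complement is the image of the nowhere dense analytic set
$\sigma^{-1}(M\setminus Y^\circ)$, and the remaining claims follow.
\end{proof}

\subsubsection{The group action}

\begin{lem}\label{lem:action}
$G$ acts holomorphically on $Z'$, and $Y^\circ\subset Z'$ extends to an equivariant
embedding of $Y$ as a Zariski-open subset of $Z'$.
\end{lem}

\begin{proof}
A point $z\in Z'$ is determined by the pair $(f_z,\Theta_z)$. The functions $U_z$ are
$\theta_P$-plurisubharmonic, uniformly bounded above, and pointwise continuous in $z$. By
the compactness theorem for such functions \cite[Theorem~4.1.9]{Hor}, they are continuous
in $z$ with values in $L^1(P)$. So $\Theta_z$ depends weakly continuously on $z$, and
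\[
\mathcal R=\{(g,z,z')\in G\times Z'\times Z'\mid
f_{z'}=f_z\circ R_g,\ \Theta_{z'}=R_g^*\Theta_z\}
\]
is closed. (The maps are compared where both are defined.) If $y$ and $gy$ are general,
then $(g,y,gy)\in\mathcal R$, since $f_{gy}=f_y\circ R_g$ and $\Theta_y=f_y^*\omega$. The
projection $\mathcal R\to G\times Z'$ is thus proper and injective with dense image,
hence a homeomorphism. So $\mathcal R$ is the graph of a continuous map
$G\times Z'\to Z'$. It is an action by the definition of $\mathcal R$, and by continuity
it agrees with the given action whenever $y,gy\in Y^\circ$.

The induced map $G\times S\to Z'$ is continuous, and holomorphic where
$\sigma(s),g\sigma(s)\in Y^\circ$. By Riemann's theorem it is holomorphic. The action on
$Z'$ is therefore continuous and holomorphic in each variable, hence holomorphic by
Osgood's lemma.

Sending $gy\in Y$ to $gy\in Z'$, for $y\in Y^\circ$, gives a well-defined equivariant
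local biholomorphism. It is injective, because a general $g\in G$ moves any two given
points of $Y$ into $Y^\circ$. The complement of its image is the analytic set
$\bigcap_g g(Z'\setminus Y^\circ)$.
\end{proof}

\subsubsection{The K\"ahler form}

Let $r\colon Z\to Z'$ be the resolution from Section~\ref{sec:mero}, and let $\mathcal L$
be the line bundle mentioned there. Then $Z$ is a smooth equivariant compactification of
$Y$, and $\mathcal L|_Y$ is trivial. The next lemma completes the proof of
Theorem~\ref{thm:completion}.

\begin{lem}\label{lem:kaehler}
$Z$ has a K\"ahler form $\omega_Z$ with $[\omega_Z|_{Y^\circ}]=[\omega|_{Y^\circ}]$.
\end{lem}

\begin{proof}
The manifold $Z$ is a model. On the set where $U\circ(\id\times r)$ is finite, $f$ is
continuous and hence holomorphic. So $Z$ is admissible. The potential that
Lemma~\ref{lem:U} attaches to $Z$ agrees with $U\circ(\id\times r)$ over general points,
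hence everywhere. We call it $U$ again, and from now on $\theta$ is the corresponding
smooth form on $Z$.

Apply $\ddc$ to \eqref{eq:norm} and insert \eqref{eq:pot}. With all derivatives taken
along $Z$, we get
\begin{equation}\label{eq:positive}
\Big(\int_P\kappa'(U)\,dp\Big)\,\theta
=\int_P\Big(\kappa'(U)\,f(p,\cdot)^*\omega+\kappa''(U)\,dU\wedge d^cU\Big)\,dp .
\end{equation}
Thus $\theta\geq0$. Call a tangent vector $v$ at $z\in Z$ \emph{null} if
$\theta(v,Jv)=0$. By \eqref{eq:positive}, a null vector is annihilated by $df(p,\cdot)$
and $dU(p,\cdot)$ whenever $U(p,z)>0$. Differentiating in $p$, we see that it is
annihilated by the differentials of all distinguished functions of boxes contained in
$\{U>0\}$.

By \eqref{eq:norm}, every $z'\in Z'$ has a neighbourhood $\Omega$ for which some
$O\times r^{-1}(\Omega)$ is such a box. We take $\Omega$ so small that $\mathcal L$ has a
positively curved metric over it. Choose a neighbourhood $\Omega'\Subset\Omega$ of $z'$.
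The distinguished functions separate the points of $\Omega$ and $\partial\Omega'$ is
compact, so finitely many of them form a map $w\colon\Omega\to\C^k$ with
$w(z')\notin w(\partial\Omega')$. Compose $w$ with a bump function centred at $w(z')$
whose support misses $w(\partial\Omega')$, and extend the result from $\Omega'$ to $Z'$
by zero. Finitely many such functions, divided by their sum, give a smooth partition of
unity $(\chi_i)$ on $Z$. Locally, each $\chi_i$ is a smooth function of holomorphic
functions whose differentials annihilate null vectors. Hence
\[
d\chi_i(v)=d\chi_i(Jv)=\ddc\chi_i(v,Jv)=0\qquad\text{for every null vector }v.
\]
Glue the local metrics on $\mathcal L$ by taking their geometric mean with weights
$\chi_i$. If $\beta_i$ are their curvature forms, the curvature $\beta$ of the glued
metric satisfies $\beta(v,Jv)=\sum\chi_i\beta_i(v,Jv)>0$ for null vectors $v\neq0$. By
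compactness of the unit tangent bundle, $\omega_Z:=\theta+\varepsilon\beta$ is a K\"ahler
form for small $\varepsilon>0$.

On $Y^\circ$ the form $\beta$ is exact, and \eqref{eq:pot} restricts on
$\{e\}\times Y^\circ$ to $\omega=\theta+\ddc U(e,\cdot)$. This gives the equality of
classes.
\end{proof}

\begin{ex}\label{ex:gap}
We explain why the product compactification of \cite[Lemma~3.17]{GM} is not enough. There
a Borel subgroup $B$ with maximal torus $T$ acts on $T\times X$ by
$(tu)(s,x)=(ts,(s^{-1}us)x)$, and the extension is defined as $G\times_B(\ol T\times X)$.
Take $G=\mathrm{SL}(2,\C)$ and the standard action on $X=\PP_1$. A non-trivial unipotent
element acts by $(s,x)\mapsto(s,x+bs^{-2})$ with $b\neq0$. On
$\ol T\times X=\PP_1\times\PP_1$ this map is indeterminate at $(0,\infty)$. So $B$ acts
only by bimeromorphic maps, and the associated bundle is not defined.
\end{ex}

\section{Quotients by unipotent groups}\label{sec:quot}

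\subsection{The set of semistable points}

Let $G$, $N$ and $X$ be as in Theorem~\ref{thm:A}, with $N$ acting meromorphically. Fix a
Hamiltonian $G$-extension $X\subset Z$. Fix also a $G$-module $V$ with a $K$-invariant
Hermitian product and a vector $v_0\in V$ with stabiliser $N$. We identify $X$ with
$\{v_0\}\times X$ and $Y=G\times_NX$ with $G\cdot X\subset V\times Z$, a closed
submanifold of $Gv_0\times Z$. The product metric has moment map $\mu=\mu_V+\mu_Z$. Put
$L=Y\cap\mu^{-1}(0)$. Following \cite[Definition~4.2]{GM}, let $Y^{ss}$ be the set of
points of $Y$ whose orbit closure meets $L$, and let $X^{ss}=X\cap Y^{ss}$. Finally, let
$\ol Y$ be the closure of $Y$ in $V\times Z$.

\begin{thm}\label{thm:B}
For all these choices, assuming $X^{ss}\neq\emptyset$, the following holds.
\begin{enumerate}
\item[\rm(a)] The orbit space $Q=X^{ss}/N$ is a complex manifold, and
$\pi\colon X^{ss}\to Q$ is a holomorphic principal $N$-bundle, hence a geometric
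quotient.
\item[\rm(b)] The set $\ol Y$ is analytic, $\ol Q:=\ol Y^{ss}\hq G$ is compact, and the
inclusion $Y\subset\ol Y$ embeds $Q$ as a dense Zariski-open subset of $\ol Q$.
\item[\rm(c)] $X^{ss}$ is Zariski-open in $X$, and $\pi$ extends to a meromorphic map
$X\dashrightarrow\ol Q$.
\item[\rm(d)] The reduced K\"ahler structure of $\ol Q$ restricts to a smooth form
$\omega_Q$ on $Q$, and $[\pi^*\omega_Q]=[\omega_X|_{X^{ss}}]$ in $H^2(X^{ss},\R)$.
\end{enumerate}
\end{thm}

\subsection{Existence of the geometric quotient}

\begin{proof}[Proof of {\rm(a)}]
The stabilisers in $Y$ are unipotent, so $K$ acts freely on $Y$. We are thus in the
classical situation of \cite{GS82}, whose argument we recall. The map $\mu|_Y$ is a
submersion, and $T_yY=T_yL\oplus J(\lie k\cdot y)$ for $y\in L$. Hence $G\times L\to Y$
is a submersion and $GL$ is open. An orbit whose closure meets $L$ must meet $GL$, so
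$Y^{ss}=GL$. If $y$ and $\exp(i\eta)y$ both lie in $L$, then $\eta=0$ by
\eqref{eq:mono}. Consequently
\begin{equation}\label{eq:tube}
G\times_KL\longrightarrow Y^{ss}
\end{equation}
is a bijective submersion, that is, a diffeomorphism. So $G$ acts freely and properly on
$Y^{ss}=G\times_NX^{ss}$. Hence $N$ acts freely and properly on $X^{ss}$, which gives
(a), and $Q=Y^{ss}/G$.
\end{proof}

\subsection{Compactification and reduced K\"ahler structure}

Let $\Gamma$ be the closure of $\{(g,x,gx)\mid g\in G,\ x\in X\}$ in
$P\times X\times(V\times Z)$. The group $G$ acts algebraically on $V$, and
meromorphically on $Z$ by Proposition~\ref{prop:mero}. Therefore $\Gamma$ is analytic.

\begin{proof}[Proof of {\rm(b)} and {\rm(d)}]
The projection $\Gamma\to V\times Z$ is proper with image $\ol Y$, so $\ol Y$ is
analytic. Its subset $\ol Y\setminus Y$ is analytic too, being the preimage of
$\ol{Gv_0}\setminus Gv_0$. The map $\mu_V$ is proper on $\ol{Gv_0}$ by
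\cite[Lemma~4.10]{Sj98}. Hence $\ol Y\cap\mu^{-1}(0)$ is compact, and
Theorem~\ref{thm:red} gives a quotient $\Pi\colon\ol Y^{ss}\to\ol Q$ with $\ol Q$ compact.

If the closed orbit of a fibre of $\Pi$ lies in $Y$, it meets $L$, and the whole fibre
lies in the open invariant set $Y^{ss}=GL$. Otherwise the fibre misses $Y^{ss}$. So
$Y^{ss}$ is $\Pi$-saturated and $Q=Y^{ss}/G$ is open in $\ol Q$. Its complement
$\Pi(\ol Y^{ss}\setminus Y)$ is analytic by Theorem~\ref{thm:red}(2). Density will follow
from (c), which shows that $Y^{ss}$ is dense in $\ol Y$.

By Theorem~\ref{thm:red}(3), $\omega_Q$ is smooth, and $\Pi^*\omega_Q$ agrees with
$\omega_V\oplus\omega_Z$ on $L$. By \eqref{eq:tube}, $L$ is a deformation retract of
$Y^{ss}$. The two forms are therefore cohomologous on $Y^{ss}$. Restricting to $X^{ss}$
and using $[\omega_Z|_X]=[\omega_X]$ proves (d).
\end{proof}

\subsection{Zariski-openness and meromorphic extension}

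\begin{proof}[Proof of {\rm(c)}]
Let $C\subset X\times\ol Q$ be the set of pairs $(x,\Pi(y))$ for which there are
sequences $x_n\in X$ and $g_n\in G$ with
\[
x_n\to x,\qquad g_nx_n\to y\in\ol Y^{ss}.
\]
Let $C_\infty\subset C$ be defined by requiring in addition that $g_n\to\infty$. Both
sets are analytic. Indeed, project $\Gamma$, respectively its part over $P\setminus G$,
to $X\times\ol Y$. The images are analytic and stable under the action of $G$ on the
second factor. Intersect them with $X\times\ol Y^{ss}$ and apply
Theorem~\ref{thm:red}(2). Since $\ol Q$ is compact, the image $D$ of $C_\infty$ in $X$ is
analytic as well. We claim that $X^{ss}=X\setminus D$.

Let $x\in X^{ss}$, with sequences as above. Then $\Pi(y)=\lim\Pi(x_n)=\pi(x)$. So over
$X^{ss}$ the set $C$ is the graph of $\pi$. Moreover $y\in Y^{ss}$, and $G$ acts properly
on $Y^{ss}$, so $(g_n)$ is bounded. Hence $X^{ss}\cap D=\emptyset$.

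Now let $x$ be a boundary point of the open set $X^{ss}$. Choose $x_n\in X^{ss}$
converging to $x$, and $g_n\in G$ with $g_nx_n\in L$. After passing to a subsequence,
$g_nx_n$ converges to a point $y$ of the compact set $\ol Y\cap\mu^{-1}(0)$. If $(g_n)$
had an accumulation point $g\in G$, then $gx=y\in L$, contradicting $x\notin X^{ss}$. So
$g_n\to\infty$ and $x\in D$.

Thus $X^{ss}$ is non-empty, open and closed in the connected set $X\setminus D$, which
proves the claim. The graph of $\pi$ is then $C\setminus(D\times\ol Q)$. Its closure is a
union of irreducible components of $C$, so $\pi$ extends meromorphically.
\end{proof}

\begin{ex}
We have kept $Z$ among the data because $X^{ss}$ can depend on it, contrary to
\cite[Theorem~4.4]{GM}. Take $G=\mathrm{SL}(2,\C)$, $V=\C^2$, $v_0=(1,0)$ and $X=\PP_1$.
The moment map $m$ of $\PP_1$ has a sphere centred at $0$ as its image, and
$\mu_V(v)=c\|v\|^2m([v])$ with $c>0$. For $Z=X$, the moment map
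$c\|v\|^2m([v])+m(x)$ of $Y\cong(\C^2\setminus\{0\})\times\PP_1$ has zeros. For
$Z=\PP_1\times\PP_1$ with the product metric and $\iota(x)=([v_0],x)$, it becomes
$(c\|v\|^2+1)\,m([v])+m(x)$, which has none.
\end{ex}

\end{document}
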